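\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}

\newcommand{\Mod}{\mathbf{Mod}}
\newcommand{\DB}{\mathbf{DB}}
\newcommand{\VC}{\mathbf{Vec}}
\newcommand{\dd}{{\bot\bot}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\wk}{\mathsf{w}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title{Exponentials in Classical Models of Linear Logic\\ over $\Sigma$-Semirings}
\author{Claude}
\date{Autonomous unpublished manuscript}

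\begin{document}
\maketitle

\begin{abstract}
Tsukada and Asada associated with every $\Sigma$-semiring $R$ a model of classical multiplicative-additive linear logic, whose objects are the reflexive $R$-modules with countable dual bases. They gave this model an exponential under the hypothesis that every downward-closed ideal of $R$ has such a basis.
We show that this hypothesis is equivalent to the closure property from which they derived the exponential, and that it yields a \emph{cofree} exponential on the classical model.
We then find the exact condition for cofree exponentials to exist, for all $R$ satisfying an exchange law that holds in the standard examples: only the ideals cut out by the definedness of binary sums need to have bases.
In particular, every $R$ with total finite sums gives a Lafont model, and this includes the positive K\"othe spaces.
Finally, we show that some hypothesis is unavoidable. There is a $\Sigma$-semiring with three elements whose classical model has no linear exponential comonad at all.
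\end{abstract}

\section{Introduction}\label{sec:intro}
The \emph{promotion} of a vector $x=(x_i)_{i\in I}$ is the family of its monomials,
\begin{equation*}
  x^!=(x^\xi)_\xi,\qquad x^\xi=\prod_{i\in I}x_i^{\xi(i)},
\end{equation*}
where $\xi$ ranges over the finite multisets on $I$.
In the matrix models of linear logic, the exponential $!V$ is a space that contains the promotions of the vectors of $V$.
When sums of coefficients are only partially defined, a monomial need not range over all coefficients.
For instance, let $V$ consist of the pairs $(x_0,x_1)$ such that $x_0+x_1$ is defined.
Then $x_0x_1$ is always $0$ in coherence spaces, and it ranges over $[0,1/4]$ in probabilistic coherence spaces.
In this way the exponential involves the \emph{ideals} of the coefficient semiring.

This paper studies what has to be required of these ideals for an exponential to exist.

\subsection{Classical models over $\Sigma$-semirings}
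A $\Sigma$-semiring $R$ has a total multiplication and a partial countable sum.
Tsukada and Asada~\cite{TA22} proved that the category $\Mod_R$ of $R$-modules is always a Lafont model of intuitionistic linear logic: every module $M$ has a cofree cocommutative comonoid $!M$.
To obtain classical models, they passed to the subcategory $\DB_R$ of modules with countable dual bases, and then to the subcategory $\DB_R^\dd$ of those that coincide with their double duals.
Orthogonal bases give a variant $\VC_R^\dd$.
Coherence spaces, finiteness spaces, probabilistic coherence spaces and weighted relations all arise in this way.

The multiplicative and additive structure of these classical models exists for every $R$, but their theorem on the exponential has a hypothesis.
Borrowing a term from ring theory, call $R$ \emph{hereditary} if every downward-closed sum-reflecting ideal has a countable dual basis.
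Consider the following properties.
\begin{itemize}
  \item[(C)] $\DB_R$ is closed under the exponential $!$ of $\Mod_R$.
  \item[(L)] $\DB_R^\dd$ is a Lafont category.
  \item[(X)] $\DB_R^\dd$ has some linear exponential comonad.
\end{itemize}
It is shown in~\cite{TA22} that a hereditary $R$ satisfies (C), and that (C) implies (X).
The exponential obtained there is not claimed to be cofree in the classical model.
One would like to know whether (X), or even (L), holds for every $R$, and if not, for which $R$ it does.

\subsection{Ideals and cofree exponentials}
We first show that (C) holds \emph{if and only if} $R$ is hereditary (Theorem~\ref{thm:closure}).
So the route through $\Mod_R$ cannot give more, and we construct the exponential directly in the classical model.
This proves (L) for every hereditary $R$, and also for every $R$ whose finite sums are total, with no condition on ideals (Corollary~\ref{cor:lafont}).

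The construction leads to an exact criterion.
A \emph{polar ideal} is an ideal of the form
\begin{equation}\label{eq:polar}
  \{\,r\in R\mid ru+rv\text{ is defined for all }(u,v)\in S\,\},\qquad S\subseteq R\times R.
\end{equation}
Suppose that $R$ satisfies the \emph{exchange law} of Definition~\ref{def:exchange}, as do the coefficient semirings of all the models above.
Then (L) holds \emph{if and only if} every polar ideal has a countable dual basis (Theorem~\ref{thm:polar}).

\subsection{A model without exponentials}
The unconditional statement is false.
Consider the multiplicative monoid $\{0,\eps,1\}$ with $\eps^2=0$.
Three choices of the sum show that each implication in
\begin{equation*}
  \text{hereditary}\iff\text{(C)}\implies\text{(L)}\implies\text{(X)}
\end{equation*}
that is drawn in one direction is strict, and that (X) can fail.
\begin{center}
\begin{tabular}{llccc}
 & summable families & (C) & (L) & (X)\\ \hline
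$R_1$ & all families (the sum is the maximum in $0<\eps<1$) & no & yes & yes\\
$R_2$ & those with at most one non-zero term & no & no & yes\\
$R_3$ & those of $R_2$, and all families in $\{0,\eps\}$ (again by maximum) & no & no & no
\end{tabular}
\end{center}
The last entry (Theorem~\ref{thm:none}) excludes every linear exponential comonad, whether or not it is related to multisets or to the sums of the model.
Three is the least possible size of a counterexample.

\subsection{Related work}
Our starting point is~\cite{TA22}, from which we take two techniques: realising an exponential inside a product of homogeneous components, and refining a basis by bases of ideals.
The authors later extended their framework to enriched presheaves in order to model quantum programs~\cite{TA24}.

Melli\`es, Tabareau and Tasson~\cite{MTT18} compute the cofree exponential as a limit, provided that the limit commutes with the tensor product.
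Their formula applies to probabilistic coherence spaces~\cite{CEPT17}, and Hamano~\cite{Hamano} lifts it to categories obtained by gluing and orthogonality~\cite{HS03}.
It fails for finiteness spaces, whose cofree exponential was obtained separately~\cite{Tasson09}.
The weighted relational models are also known to be Lafont~\cite{LMMP13}.
Our construction covers these web models at once and needs no commutation of limits.
It is modelled on the classical description of a cofree coalgebra as a largest subcoalgebra of a space of power series.

The closest recent work concerns \emph{web models}.
Tasson and Walch~\cite{TW26} describe an exponential generated by promotions, and conjecture that it is always cofree.
Geoffroy, Tasson and Walch~\cite{GTW26} give a criterion for a \emph{given} exponential to be cofree, based on the joint monicity of iterated derelictions, and show that the standard exponential of K\"othe spaces fails it.
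Our uniqueness argument uses the same joint monicity, but our question is whether a cofree exponential \emph{exists}.
For positive K\"othe spaces it does (Section~\ref{sec:kothe}).
Theorem~\ref{thm:none} also shows that the general construction in~\cite{TW26} needs a restriction on the coefficients (Remark~\ref{rem:web}).

\section{Modules with Bases}\label{sec:prelim}
This section recalls what we need from~\cite{TA22} and states three lemmas on submodules.
Their proofs are in Appendix~\ref{app:prelim}.

\begin{notation}
An equation between sums includes the assertion that both sides are defined.
We write $x\le y$ if $x+z=y$ for some $z$.
All comonoids are cocommutative, with comultiplication $\Delta$ and counit $\wk$.
\end{notation}

\subsection{$\Sigma$-semirings and modules}
A \emph{$\Sigma$-monoid} is a set with an element $0$ and a partial sum of countable families.
A family with at most one non-zero term sums to that term, and sums are unaffected by reindexing and by inserting zeros.
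For every partition $I=\bigsqcup_j I_j$, the sum $\sum_{i\in I}x_i$ is defined if and only if $\sum_j\sum_{i\in I_j}x_i$ is, and then the two agree.
It follows that subfamilies of summable families are summable, and that $x\le0$ implies $x=0$.

A \emph{$\Sigma$-semiring} $R$ is a $\Sigma$-monoid with a total commutative monoid multiplication that preserves $0$ and defined sums in each argument.
It is \emph{finitely complete} if all finite sums are defined.
An \emph{$R$-module} is a $\Sigma$-monoid with a total action of $R$ that preserves $0$ and defined sums in each argument.
\emph{Linear maps} preserve the action and defined sums.
We write $M^\bot$ for the module $M\multimap R$ of linear functionals, and call $M$ \emph{reflexive} if the canonical map $\eta\colon M\to M^\dd$ is an isomorphism.

\begin{definition}[Basis]
A \emph{basis} of $M$ is a countable dual basis, that is, a countable family $(e_i,\varphi_i)$ in $M\times M^\bot$ such that $x=\sum_i\varphi_i(x)e_i$ for all $x\in M$.
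It is \emph{orthogonal} if $\varphi_i(e_j)=\delta_{i,j}$.
The full subcategories $\DB_R$ and $\VC_R$ of $\Mod_R$ consist of the modules with a basis and with an orthogonal basis, respectively.
Their full subcategories of reflexive modules are $\DB_R^\dd$ and $\VC_R^\dd$.
\end{definition}

\begin{proposition}[{\cite[Sections~4 and~5]{TA22}}]\label{prop:facts}
Let $R$ be a $\Sigma$-semiring.
\begin{enumerate}
\item $\Mod_R$ is a complete and cocomplete symmetric monoidal closed category with unit $R$, and it has cofree comonoids $!M$.
Sums in products and in $M\multimap N$ are pointwise.
Every element of $M\otimes N$ lies below some $x\otimes y$.
\item $\VC_R$ and $\DB_R$ are closed under $\otimes$, $\multimap$ and countable products and coproducts.
The objects of $\DB_R$ are exactly the retracts of objects of $\VC_R$.
\item The dual of a module with a basis is reflexive.
The categories $\VC_R^\dd$ and $\DB_R^\dd$ are $*$-autonomous with products, with tensor $M\boxtimes N=(M\otimes N)^\dd$.
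The reflection $(-)^\dd$ onto each of them is strong monoidal.
\end{enumerate}
\end{proposition}

In particular $R^I$, being the dual of a coproduct, is reflexive for countable $I$.
The functors $\otimes$, $(-)^\bot$ and $\boxtimes$ are enriched, so they preserve defined sums of morphisms.
Hence a basis $(e_i,\varphi_i)$ of $M$ gives a basis of $M^\dd$ with vectors $\eta(e_i)$.
Thus, when $M$ has a basis, a linear map out of $M^\dd$ is determined by its restriction along $\eta$, and $M$ is reflexive as soon as $\eta$ has a linear left inverse.

For a comonoid $X$ in any of these monoidal categories, $X^\bot$ is a commutative monoid with unit $\wk$.
Its multiplication is the \emph{convolution} $u*v$, the composite of $\Delta$ with the tensor product of $u$ and $v$.

\subsection{Lower submodules}
A \emph{lower submodule} of $M$ is a non-empty subset $N$ that is downward closed and closed under the action.
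A sum is defined in $N$ when it is defined in $M$ and its value lies in $N$.
These are the downward-closed sum-reflecting submodules of~\cite{TA22}.
A linear map into $M$ with values in $N$ is linear as a map into $N$.

From now on, an \emph{ideal} is a lower submodule of $R$.
A \emph{lower embedding} is an isomorphism onto a lower submodule.
Equivalently, it is an injective linear map $m$ such that every equation $m(x)=\sum_iy_i$ lifts to an equation $x=\sum_ix_i$ with $m(x_i)=y_i$.
Composites and products of lower embeddings are lower embeddings.

A \emph{decomposition} of $M$ into \emph{components} $M_a$ is a countable family of linear maps $\iota_a\colon M_a\to M$ and $\pi_a\colon M\to M_a$ such that $\pi_a\iota_a=\id$, $\pi_a\iota_b=0$ for $a\ne b$, and $\sum_a\iota_a\pi_a=\id$.

\begin{lemma}\label{lem:decomp}
\begin{enumerate}
\item A decomposition of $M$ gives a lower embedding $M\to\prod_aM_a$.
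The module $M$ has a basis if and only if all $M_a$ do, and it has an orthogonal basis if all $M_a$ do.
\item A lower submodule $N$ of a countable product $\prod_aM_a$ decomposes into the components $\{y\in M_a\mid\iota_a(y)\in N\}$.
\item Decompositions of $M$ and $N$ give decompositions of $M\otimes N$ and $M\boxtimes N$ into the components $M_a\otimes N_b$ and $M_a\boxtimes N_b$.
\end{enumerate}
\end{lemma}

\subsection{Closed submodules}
Let $N$ be a lower submodule of a reflexive module $M$.
We call $N$ \emph{closed} if the induced map $N^\dd\to M^\dd\cong M$ takes its values in $N$.
So an ideal $J$ with inclusion $\iota\in J^\bot$ is closed when $z(\iota)\in J$ for every $z\in J^\dd$.

\begin{lemma}\label{lem:closed}
Closed submodules are stable under intersections, and under inverse images along linear maps between reflexive modules.
A reflexive lower submodule is closed, and a closed submodule with a basis is reflexive.
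\end{lemma}

The next lemma is a reflexive counterpart of the lemmas on tensor products of submodules in the appendix of~\cite{TA22}.

\begin{lemma}\label{lem:product}
If $J$ and $K$ are reflexive ideals with bases, then multiplication induces a lower embedding $J\boxtimes K\to R$.
\end{lemma}

\section{Closure under the Intuitionistic Exponential}\label{sec:closure}
This section shows that every ideal occurs as a retract of an exponential in $\Mod_R$.
The first lemma is stated so that it also serves in the classical model.

For an ideal $J$, let
\begin{equation*}
  V_J=(J\times R)\cup(R\times\{0\}),\qquad W_J=V_J^\dd.
\end{equation*}
The set $V_J$ is a lower submodule of $R^2$ containing both unit vectors, so $V_J$ and $W_J$ have two-element orthogonal bases.
We identify vectors of $V_J$ with their images in $W_J$, and write $f_0,f_1$ for the coordinates of a map $f$ into either module.

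\begin{lemma}\label{lem:section}
Let $(C,d)$ be a cofree comonoid on $V_J$ in $\Mod_R$, or on $W_J$ in $\DB_R^\dd$.
Put $\tau=d_0*d_1\colon C\to R$.
Then there is a linear map $\sigma\colon J\to C$ with $\tau(\sigma(a))=a$ for all $a\in J$.
\end{lemma}
\begin{proof}
For a module $N$ with a basis, let $P(N)$ be the lower submodule of $R\times N$ consisting of the elements below some $r\cdot(1,n)$.
Its components are $R$ and $N$, so it has a basis.
Write $o=(1,0)$, identify $n$ with $(0,n)$, and put
\begin{equation*}
  \wk(z,n)=z,\qquad \Delta(z,n)=z\,(o\otimes o)+o\otimes n+n\otimes o.
\end{equation*}
This formula defines a linear map into the product of the four components of $P(N)\otimes P(N)$.
It sends $r\cdot(1,n)$ below $r\cdot(1,n)\otimes(1,n)$, so by Lemma~\ref{lem:decomp} it maps $P(N)$ linearly into $P(N)\otimes P(N)$.
The comonoid laws hold componentwise, and $P$ is a functor from $\DB_R$ to comonoids.

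Given a linear map $g\colon N\to J$, define
\begin{equation*}
  f_g\colon P(N)\otimes P(R)\to V_J,\qquad (z,n)\otimes(z',s)\mapsto(z'g(n),\,zs).
\end{equation*}
Let $\hat f_g$ be the comonoid map into $C$ that lifts $f_g$.
In the classical case we apply $(-)^\dd$ before lifting, and then restrict along $\eta$.
Put $\tilde g(n)=\hat f_g((0,n)\otimes(0,1))$.
The map $\tilde g$ is linear, and computing the convolution of the two coordinates of $f_g$ gives $\tau\tilde g=g$.
For $h\colon N'\to N$ we have $f_{gh}=f_g\circ(P(h)\otimes\id)$, so uniqueness of lifts gives $\widetilde{gh}=\tilde g h$.

For $a\in J$, let $g_a\colon R\to J$ be multiplication by $a$, and define $\sigma(a)=\widetilde{g_a}(1)$.
Then $\tau\sigma(a)=a$.
Taking $h(r)=rn$ above gives $\tilde g(n)=\sigma(g(n))$.
So $\sigma g$ is linear for every linear $g$ whose domain has a basis.
The choice $g=g_a$ shows that $\sigma(ra)=r\sigma(a)$.

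Now suppose that $a=\sum_{j\in\omega}a_j$ in $J$.
Let $N\subseteq R^\omega$ consist of the vectors below a multiple of $\one=(1,1,\dots)$, and let $g(t)=\sum_jt_ja_j$.
The unit vectors $e_j$ form a basis of $N$, the map $g\colon N\to J$ is linear, and $\one=\sum_je_j$.
Hence $\sigma(a)=\sum_j\sigma(a_j)$.
\end{proof}

\begin{theorem}\label{thm:closure}
For every $\Sigma$-semiring $R$, the following are equivalent.
\begin{enumerate}
\item $R$ is hereditary, that is, every ideal has a basis.
\item $\DB_R$ is closed under the cofree comonoid $!$ of $\Mod_R$.
\item $!V$ has a basis for every module $V$ with a two-element orthogonal basis.
\end{enumerate}
\end{theorem}
\begin{proof}
The implication $(1)\Rightarrow(2)$ is proved in~\cite[Section~5.2]{TA22}, and $(2)\Rightarrow(3)$ is trivial.
Assume (3), and let $J$ be an ideal.
For $c\in{!V_J}$, choose $x,y\in V_J$ with $(d\otimes d)\Delta c\le x\otimes y$.
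By cocommutativity, $\tau(c)\le x_0y_1$ and $\tau(c)\le x_1y_0$.
If $x_1=0$ then $\tau(c)=0$, and otherwise $x_0\in J$.
In both cases $\tau(c)\in J$.
By Lemma~\ref{lem:section}, $J$ is a retract of $!V_J$, so it has a basis.
\end{proof}

\begin{example}\label{ex:nil}
In each of $R_1,R_2,R_3$, the set $J=\{0,\eps\}$ is an ideal.
Every $\psi\in J^\bot$ satisfies $\eps\,\psi(\eps)=\psi(0)=0$, so $\psi(\eps)t=0$ for all $t\in J$.
Thus $J$ has no basis, and neither has $!V_J$.

As $R_1$ has total sums, this corrects a side remark in~\cite[Section~5.1]{TA22}, according to which $\VC_R$ is closed under $!$ whenever $R$ has total sums.
The conclusion drawn there, that $\VC_R^\dd$ has an exponential, remains true.
\end{example}

\section{Cofree Exponentials in the Classical Models}\label{sec:cofree}
This section constructs cofree comonoids in $\DB_R^\dd$ and proves the criterion in terms of polar ideals.
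Comonoids are now taken with respect to $\boxtimes$.

\subsection{Coefficient ideals}
Let $V\in\VC_R^\dd$ have an orthogonal basis $(e_i,\varphi_i)_{i\in I}$.
By Lemmas~\ref{lem:decomp} and~\ref{lem:closed}, we may regard $V$ as a closed submodule of $R^I$.
More precisely,
\begin{equation}\label{eq:coords}
  V=\Bigl\{\,x\in R^I\Bigm|\sum\nolimits_ix_iu(e_i)\text{ is defined for all }u\in V^\bot\Bigr\},
\end{equation}
because each $x$ on the right defines an element of $V^\dd$ with coordinates $x_i$.

Let $\Gamma$ be the set of finite multisets on $I$.
For a comonoid $X$ in $\DB_R^\dd$ and a linear map $f\colon X\to V$, put $f_i=\varphi_if$ and define
\begin{equation*}
  f^\xi=f_{i_1}*\dots*f_{i_m}\quad\text{for }\xi=[i_1,\dots,i_m],\qquad
  f^\sharp=(f^\xi)_{\xi\in\Gamma}\colon X\to R^\Gamma.
\end{equation*}
Thus $f^\emptyset=\wk$ and $f^\alpha*f^\beta=f^{\alpha+\beta}$.
If $X=R$ and $f(1)=x$, then $f^\sharp(1)=x^!$.

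\begin{definition}[Coefficient ideal]
Let $Q(V)$ be the least closed submodule of $R^\Gamma$ that contains the image of every $f^\sharp$.
Its components $Q_\xi=\{r\mid re_\xi\in Q(V)\}$ are the \emph{coefficient ideals} of $V$.
\end{definition}

By Lemma~\ref{lem:closed}, $Q(V)$ exists and the coefficient ideals are closed.

\begin{theorem}\label{thm:construction}
If all coefficient ideals of $V$ have bases, then $Q(V)$ carries the cofree comonoid on $V$ in $\DB_R^\dd$.
If this holds for all $V\in\VC_R^\dd$, then $\DB_R^\dd$ is a Lafont category.
If moreover the bases can be chosen orthogonal, then $\VC_R^\dd$ is a Lafont category too.
\end{theorem}
\begin{proof}
Write $Q=Q(V)$, and let $p_\xi\in Q^\bot$ be the coordinates.
By Lemmas~\ref{lem:decomp} and~\ref{lem:closed}, $Q$ and the $Q_\xi$ are reflexive and have bases.
By Lemmas~\ref{lem:decomp} and~\ref{lem:product}, the functionals $p_\alpha\boxtimes p_\beta$ give a lower embedding
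\begin{equation*}
  Q\boxtimes Q\to\prod_{\alpha,\beta}Q_\alpha\boxtimes Q_\beta\to R^{\Gamma\times\Gamma}.
\end{equation*}
Its domain is reflexive, so its image is closed.
A second application of Lemma~\ref{lem:product} embeds $Q\boxtimes Q\boxtimes Q$ into $R^{\Gamma\times\Gamma\times\Gamma}$ in the same way.

Define $\delta\colon R^\Gamma\to R^{\Gamma\times\Gamma}$ by $\delta(t)_{\alpha,\beta}=t_{\alpha+\beta}$.
Every $f^\sharp$ maps linearly into $Q$, and the identity $f^{\alpha+\beta}=f^\alpha*f^\beta$ says that
\begin{equation}\label{eq:sharp}
  \delta\circ f^\sharp=(f^\sharp\boxtimes f^\sharp)\circ\Delta.
\end{equation}
So the closed submodule $\delta^{-1}(Q\boxtimes Q)$ contains the image of every $f^\sharp$, and hence it contains $Q$.
Thus $\delta$ restricts to a linear map $Q\to Q\boxtimes Q$.
With counit $p_\emptyset$ it makes $Q$ a comonoid, since the laws can be checked on coordinates, where they say that $\Gamma$ is a commutative monoid.
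Likewise, the inverse image of $V$ under $t\mapsto(t_{[i]})_{i\in I}$ is closed and contains the image of every $f^\sharp$.
This gives a linear map $d\colon Q\to V$, and $d^\xi=p_\xi$.

By~\eqref{eq:sharp}, $f^\sharp$ is a comonoid map, and $df^\sharp=f$.
Any comonoid map $h$ with $dh=f$ satisfies $p_\xi h=d^\xi h=f^\xi$, so $h=f^\sharp$.
Therefore $Q$ is cofree.

An arbitrary $M\in\DB_R^\dd$ is a retract of some $V\in\VC_R$, and hence of $V^\dd\in\VC_R^\dd$.
So the functor $X\mapsto\Mod_R(X,M)$ on comonoids is a retract of a representable functor.
Idempotents split in $\DB_R^\dd$, and hence in its category of comonoids, so this functor is representable.
Finally, if the $Q_\xi$ have orthogonal bases, then $Q$ belongs to the full monoidal subcategory $\VC_R^\dd$ and is cofree there.
\end{proof}

\begin{corollary}\label{cor:lafont}
\begin{enumerate}
\item If every closed ideal of $R$ has a basis, and in particular if $R$ is hereditary, then $\DB_R^\dd$ is Lafont.
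If every closed ideal has an orthogonal basis, then $\VC_R^\dd$ is Lafont too.
\item If $R$ is finitely complete, then $\DB_R^\dd$ and $\VC_R^\dd$ are Lafont.
\end{enumerate}
\end{corollary}
\begin{proof}
Part (1) is immediate.
In (2), equation~\eqref{eq:coords} shows that $V$ contains the characteristic vector $x$ of the support of $\xi$.
Since $x^!\in Q(V)$ and $x^\xi=1$, we have $Q_\xi=R$.
\end{proof}

\subsection{The exchange law and polar ideals}
\begin{definition}[Exchange law]\label{def:exchange}
A $\Sigma$-semiring satisfies the \emph{exchange law} if, for all $n$ and all $u_1,\dots,u_n,r_1,\dots,r_n$,
\begin{equation*}
  \sum_{i=1}^nr_ju_i\text{ is defined for each }j
  \quad\Longrightarrow\quad
  \sum_{i=1}^nr_iu_i\text{ is defined}.
\end{equation*}
\end{definition}

The law implies the following \emph{scaling property}: if a finite sum $\sum_iu_i$ is defined, then so is $\sum_ir_iu_i$ for all $r_i$.

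\begin{example}
Every finitely complete $\Sigma$-semiring satisfies the exchange law.
This covers the coefficients of relations, weighted relations, finiteness spaces and positive K\"othe spaces.
The law also holds if $R$ has the scaling property and is totally preordered by divisibility, since one can then choose an $r_j$ that divides all the others.
This covers $[0,1]$, $R_2$ and $R_3$, as well as the semiring $\II=\{0,1\}$ of coherence spaces, in which $1+1$ is undefined.
\end{example}

\begin{theorem}\label{thm:polar}
Suppose that $R$ satisfies the exchange law.
Then $\DB_R^\dd$ is a Lafont category if and only if every polar ideal~\eqref{eq:polar} has a basis.
\end{theorem}

We use three lemmas.
The first holds for every comonoid, so it will also apply to exponentials that are not cofree.

\begin{lemma}\label{lem:bound}
Suppose that $R$ satisfies the exchange law, and let $K$ be a polar ideal.
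For every comonoid $X$ in $\DB_R^\dd$ and every $f\colon X\to W_K$, the functional $f_0*f_1$ takes its values in $K$.
\end{lemma}
\begin{proof}
Let $K$ be defined by $S$, and let $(u,v)\in S$.
For $x,y\in V_K$, the sum $ux_0y_1+vx_1y_0$ is defined.
Indeed, if $x_1=0$ or $y_1=0$, one term vanishes.
Otherwise $x_0y_1$ and $x_1y_0$ lie in $K$, and the exchange law applies.
So the two bilinear forms are summable in $(V_K\otimes V_K)^\bot\cong(W_K\boxtimes W_K)^\bot$.
Evaluate them at $(f\boxtimes f)\Delta c$.
As $f_0*f_1=f_1*f_0$, we find that $u\,(f_0*f_1)(c)+v\,(f_0*f_1)(c)$ is defined.
\end{proof}

For a module $M$, a number $n\ge1$ and a set $S\subseteq(M^\bot)^n$, let $M_S$ be the lower submodule of those $x$ such that $\sum_{i=1}^n\phi_i(x)$ is defined for all $\phi\in S$.

\begin{lemma}\label{lem:polarsub}
Suppose that every polar ideal has a basis.
If $M$ has a basis, then so has $M_S$.
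\end{lemma}
\begin{proof}
For $n=1$ we have $M_S=M$.
Let $n=2$, and let $(e_k,\psi_k)$ be a basis of $M$.
The ideal $K_k=\{r\mid re_k\in M_S\}$ is polar, being defined by the pairs $(\phi_1(e_k),\phi_2(e_k))$.
Let $(s_{k,l},\chi_{k,l})_l$ be a basis of it.
For $x\in M_S$ we have $\psi_k(x)e_k\le x$, so $\psi_k(x)\in K_k$.
Hence $(s_{k,l}e_k,\chi_{k,l}\psi_k)_{k,l}$ is a basis of $M_S$.

For $n>2$, the submodule $M'$ on which all the sums $\phi_1+\dots+\phi_{n-1}$ are defined has a basis by induction.
These sums are functionals on $M'$, so the case $n=2$ applies to $M'$.
\end{proof}

The last lemma is the technical core of the theorem.
Its proof is in Appendix~\ref{app:sandwich}.

\begin{lemma}\label{lem:sandwich}
Suppose that $R$ satisfies the exchange law and that every polar ideal has a basis.
Let $K=R_S$ for some $S\subseteq R^n$, and let $m\ge1$.
If $J\subseteq K$ is a closed ideal with $r^m\in J$ for all $r\in K$, then $J$ has a basis.
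\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:polar}]
Suppose that $\DB_R^\dd$ is Lafont, and let $K$ be a polar ideal.
By Lemmas~\ref{lem:section} and~\ref{lem:bound}, $K$ is a retract of the cofree comonoid on $W_K$, so it has a basis.

Conversely, suppose that the polar ideals have bases.
By Theorem~\ref{thm:construction}, it suffices to find bases for the coefficient ideals of each $V\in\VC_R^\dd$.
We have $Q_\emptyset=R$.
Let $\xi$ have size $m\ge1$ and support $F$, let $\one_F$ be the characteristic vector of $F$, and put $K=\{r\mid r\one_F\in V\}$.
This ideal is closed by Lemma~\ref{lem:closed}.
By~\eqref{eq:coords}, it has the form $R_S$ with $S=\{(u(e_i))_{i\in F}\mid u\in V^\bot\}$.
For $r\in K$, the promotion of $r\one_F$ lies in $Q(V)$, so $r^m\in Q_\xi$.

We show that $Q_\xi\subseteq K$.
Let $f\colon X\to V$ be a map from a comonoid, and let $u\in V^\bot$.
The sum $\sum_{i\in F}u(e_i)f_i(c)$ is defined for all $c\in X$.
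By the scaling property, so is
\begin{equation*}
  \sum_{i\in F}u(e_i)\,f_i(c)\,f^{\xi-[i]}(c')\qquad(c,c'\in X).
\end{equation*}
Hence the functionals $u(e_i)\cdot(f_i\boxtimes f^{\xi-[i]})$, for $i\in F$, are summable in $(X\boxtimes X)^\bot$.
Evaluating them at $\Delta c$ shows that $\sum_{i\in F}u(e_i)f^\xi(c)$ is defined.
So $f^\xi(c)\in K$.
The closed submodule $\{t\in R^\Gamma\mid t_\xi\in K\}$ therefore contains $Q(V)$, which gives $Q_\xi\subseteq K$.
Lemma~\ref{lem:sandwich} now provides a basis of $Q_\xi$.
\end{proof}

\subsection{Example: Positive K\"othe spaces}\label{sec:kothe}
Let $R=\mathbb R_{\ge0}$, where the summable families are the convergent ones.
By~\eqref{eq:coords}, $\VC_R^\dd$ is the positive version~\cite{TW26} of Ehrhard's K\"othe sequence spaces~\cite{Ehrhard02}.
It is a Lafont category by Corollary~\ref{cor:lafont}.

The cofree exponential differs from the standard one already on the unit $R$.
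Every $t\in R^{\omega\times\omega}$ lies below $x\otimes x$, where $x_i=1+\max_{j,k\le i}t_{j,k}$.
So $\delta$ makes $R^\omega$ a comonoid, and for $f(t)=t_1$ we get $f^\sharp=\id$.
Hence $Q(R)=R^\omega$.
The standard exponential is generated by the promotions $(r^n)_n$.
Its dual contains $(1/n!)_n$, so it does not contain $(n!)_n$.
Accordingly, the statement in~\cite{GTW26} that K\"othe spaces are not Lafont should be read as a statement about the standard exponential.

\subsection{Example: Boolean algebras}\label{sec:boolean}
A $\sigma$-complete Boolean algebra $B$ is a $\Sigma$-semiring.
The product is the meet, the summable families are the pairwise disjoint ones, and the sum is the join.
The exchange law holds: if $r_ju_iu_{i'}=0$ for all $j$ and all $i\ne i'$, then the $r_iu_i$ are pairwise disjoint.
Here all three properties can be decided.

\begin{proposition}
The algebra $B$ satisfies \textup{(C)} if and only if every family of pairwise disjoint non-zero elements is countable.
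It satisfies \textup{(L)} if and only if it satisfies \textup{(X)}, if and only if it is a complete Boolean algebra.
\end{proposition}
\begin{proof}
The ideals are the non-empty down-sets.
If a maximal disjoint family $(t_k)$ in an ideal $J$ is countable, then $r=\sum_krt_k$ for all $r\in J$, which gives a basis.
The down-set generated by an uncountable disjoint family has no basis, because each basis vector meets at most one member of the family.
So the first claim follows from Theorem~\ref{thm:closure}.

The polar ideals are the annihilators $K=\{r\mid ra=0\text{ for all }a\in A\}$ of subsets $A\subseteq B$.
Such a $K$ has a greatest element exactly when $A$ has a join.
If $B$ is complete, each $K$ therefore has a one-element basis, and Theorem~\ref{thm:polar} gives (L), hence (X).

Conversely, assume (X).
Let $d$ be the dereliction of $!W_K$, let $(c_k,\chi_k)$ be a basis of $!W_K$, and put $\tau=d_0*d_1$.
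By Lemma~\ref{lem:bound}, each $\tau(c_k)$ lies in $K$, and hence so does $t=\bigvee_k\tau(c_k)$.
For $a\in K$, the promotion $c\in{!W_K}$ of $(a,1)$ satisfies $a=\tau(c)=\sum_k\chi_k(c)\tau(c_k)\le t$.
So $t$ is the greatest element of $K$.
\end{proof}

For instance, the power set of an uncountable set satisfies (L) but not (C).
The Borel subsets of the real line give a model with no exponential.

\section{A Finite Semiring without Exponentials}\label{sec:none}
The obstruction in Section~\ref{sec:boolean} is an ideal that is not countably generated.
This section shows that (X) can fail even for a finite semiring.

\subsection{Parallel disjunction}
Recall that $R_3=\{0,\eps,1\}$ with $\eps^2=0$.
A family is summable if it has at most one non-zero term or if it does not contain $1$, and its sum is then its maximum.
The axioms are immediate.
Thus $\eps$ admits a parallel disjunction of infinitely many arguments, whereas $1$ can only be added to $0$.
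The idea of the proof is that an exponential would transport this disjunction from $\eps$ to $1$.
There it conflicts with disjointness of sums, much as parallel-or conflicts with stability~\cite{Berry78}.

\begin{theorem}\label{thm:none}
For $R=R_3$, neither $\DB_R^\dd$ nor $\VC_R^\dd$ has a linear exponential comonad.
\end{theorem}
\begin{proof}
Suppose that one of them has such a comonad $!$, with dereliction $d$.
We use only the following standard consequences of the axioms~\cite{Mellies09}.
Each $!V$ is a comonoid.
Each $x\in V$ has a promotion, written $x^!\in{!V}$ in this proof, with $d(x^!)=x$, $\wk(x^!)=1$ and $\Delta(x^!)=x^!\otimes x^!$.
Each $g\colon{!V}\to W$ has a promotion $g^\dagger\colon{!V}\to{!W}$ with $g^\dagger(x^!)=g(x^!)^!$.

Call a function $V\to W$ \emph{definable} if it has the form $x\mapsto g(x^!)$ with $g$ linear.
Linear maps and constants are definable.
Definable functions are closed under composition and under tupling into products.
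By convolution, those with values in $R$ are closed under multiplication.

\emph{Step 1: turning $\eps$ into $1$.}
The ideal $K=\{0,\eps\}$ is the polar ideal defined by $\{(1,1)\}$.
Let $(b_k,\psi_k)$ be a basis of $!W_K$, and put $\tau=d_0*d_1$.
For $x\in W_K$ we have
\begin{equation*}
  x_0x_1=\tau(x^!)=\sum_k\psi_k(x^!)\,\tau(b_k),
\end{equation*}
and $\tau(b_k)\in\{0,\eps\}$ by Lemma~\ref{lem:bound}.
Taking $x=(\eps,1)$ gives an index $k$ with $\tau(b_k)=\eps$ and $\psi_k((\eps,1)^!)=1$.
Taking $x=(0,1)$ then gives $\psi_k((0,1)^!)\in\{0,\eps\}$.
So the definable function $T(x)=\psi_k(x^!)^2$ satisfies $T(\eps,1)=1$ and $T(0,1)=0$.

Let $P=R^\omega$, and identify subsets of $\omega$ with their characteristic vectors.
For $S\subseteq\omega$, the map $\ell_S(x)=\sum_{i\in S}\eps x_i$ is a linear map $P\to K$.
The linear map $\langle\ell_Sd,\wk\rangle\colon{!P}\to K\times R\to W_K$ shows that $O_S(x)=T(\ell_S(x),1)$ is definable.
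For $x\subseteq\omega$, we have $O_S(x)=1$ if $x$ meets $S$, and $O_S(x)=0$ otherwise.

\emph{Step 2: countably many basic sets.}
Call a set \emph{definable} if it has the form $\{x\subseteq\omega\mid u(x^!)=1\}$ with $u\in(!P)^\bot$.
Let $(c_k,\chi_k)$ be a basis of $!P$, and let $B_k$ be the set defined by $\chi_k$.
In the sum $u(x^!)=\sum_k\chi_k(x^!)u(c_k)$, at most one term equals $1$, and the sum equals $1$ exactly when some term does.
Hence the set defined by $u$ is the \emph{disjoint} union of the $B_k$ with $u(c_k)=1$.

\emph{Step 3: the contradiction.}
Suppose first that every $B_k$ is upward closed under inclusion.
Then every non-empty $B_k$ contains $\omega$, so every non-empty definable set is a single $B_k$.
But the functions $O_S$ give uncountably many distinct definable sets.

So there are $k$ and $x\subseteq y$ with $x\in B_k$ and $y\notin B_k$.
Define $p\colon R\to P$ by letting $p(r)_i$ be $1$ for $i\in x$, $r$ for $i\in y\setminus x$, and $0$ otherwise.
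Then $Z(r)=\chi_k(p(r)^!)$ is definable, with $Z(0)=1$ and $Z(1)\ne1$.
For every $S\subseteq\omega$, the function $Z\circ O_{\omega\setminus S}$ defines the set of all subsets of $S$.
By Step~2, some $B_l$ contains $S$ and consists of subsets of $S$.
Thus every $S\subseteq\omega$ is the greatest element of some $B_l$, which is impossible since there are only countably many $B_l$.
\end{proof}

A $\Sigma$-semiring with at most two elements has no ideals other than $\{0\}$ and $R$.
Both of its classical models are therefore Lafont by Corollary~\ref{cor:lafont}, so $R_3$ has the least possible size.

\begin{remark}\label{rem:web}
In~\cite[Section~2]{TW26}, a web model with an exponential is attached to an arbitrary $\Sigma$-semiring $R$ and a downward-closed subset $\mathfrak B\subseteq R$.
For $\mathfrak B=R$ and countable webs, that category is $\VC_R^\dd$ by~\eqref{eq:coords}.
So Theorem~\ref{thm:none} shows that some restriction on $R$ is needed.

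The difficulty can be seen directly.
The web of the exponential in~\cite{TW26} contains a multiset only if some vector has invertible coordinates on its support.
For $W_K$ this excludes the multiset $[0,1]$, because the functional $x\mapsto\eps x_0+x_1$ would be undefined at $(1,1)$.
The comultiplication then fails to send $(\eps,1)^!$ to its tensor square.
This difficulty does not arise in the examples studied in that paper.
\end{remark}

\subsection{Separating the three properties}
We complete the table of Section~\ref{sec:intro}.
By Example~\ref{ex:nil}, none of $R_1,R_2,R_3$ satisfies (C).
The semiring $R_1$ satisfies (L) by Corollary~\ref{cor:lafont}.
In $R_2$, the ideal $\{0,\eps\}$ is the polar ideal defined by $\{(\eps,\eps)\}$, so (L) fails by Theorem~\ref{thm:polar}.

Nevertheless $R_2$ satisfies (X).
As an $\II$-module it is the coherence space with two incoherent atoms, which belongs to $\DB_\II^\dd$, so the following proposition applies.
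Its proof is in Appendix~\ref{app:transfer}.

\begin{proposition}\label{prop:transfer}
If the underlying $\Sigma$-monoid of $R$, regarded as an $\II$-module, belongs to $\DB_\II^\dd$, then $\DB_R^\dd$ has a linear exponential comonad.
\end{proposition}

\section{Conclusion and Future Work}
The classical model over a $\Sigma$-semiring does not always interpret full linear logic.
Hereditary semirings are exactly those for which modules with bases are closed under the intuitionistic exponential.
Cofree exponentials exist in the classical model for a larger class, which under the exchange law is characterised by the polar ideals.

Two questions remain open.
Without the exchange law, Theorem~\ref{thm:construction} gives a sufficient condition for (L), but we have no exact criterion.
We also have no characterisation of (X) beyond Boolean algebras.
The semirings $R_2$ and $R_3$ have the same ideals and the same polar ideals as subsets, so such a characterisation would have to take account of the sums inside an ideal.

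\appendix
\section{Supplementary materials for Section~\ref{sec:prelim}}\label{app:prelim}

\subsection{Proof of Lemma~\ref{lem:decomp}}
(1) The map $(\pi_a)_a$ is injective because $x=\sum_a\iota_a\pi_a(x)$.
Suppose that $\pi_a(x)=\sum_iy_{i,a}$ for every $a$.
Then $x=\sum_a\sum_i\iota_a(y_{i,a})=\sum_ix_i$, where $x_i=\sum_a\iota_a(y_{i,a})$, and $\pi_a(x_i)=y_{i,a}$.
So the map is a lower embedding.
Each $M_a$ is a retract of $M$, so it has a basis if $M$ does.
Conversely, bases $(e_{a,k},\varphi_{a,k})_k$ of the components give the basis $(\iota_ae_{a,k},\varphi_{a,k}\pi_a)_{a,k}$ of $M$, which is orthogonal if they are.

(2) For $x\in N$ we have $\iota_a\pi_a(x)\le x$, so $\iota_a\pi_a(x)\in N$.
The equation $x=\sum_a\iota_a\pi_a(x)$ holds in the product, and hence in $N$.

(3) Both functors preserve composition, zero maps and defined sums in each argument. \qed

\subsection{Proof of Lemma~\ref{lem:closed}}
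If $N=\bigcap_sN_s$, then $N^\dd\to M$ factors through every $N_s^\dd\to M$, so its values lie in every $N_s$.
If $N'=g^{-1}(N)$ for $g\colon M'\to M$, then by naturality $N'^\dd\to M'\to M$ equals $N'^\dd\to N^\dd\to M$, whose values lie in $N$.
So $N'$ is closed.

If $N$ is reflexive, then $N^\dd\to M$ is $\eta^{-1}$ followed by the inclusion, so $N$ is closed.
If $N$ is closed, then $N^\dd\to N$ is a linear left inverse of $\eta$.
When $N$ has a basis, this makes $N$ reflexive. \qed

\subsection{Proof of Lemma~\ref{lem:product}}
Let $(s_k,\chi_k)$ and $(t_l,\psi_l)$ be bases of $J$ and $K$, and let $\mu\colon J\boxtimes K\to R$ be induced by multiplication.
It factors through $R\boxtimes K\cong K$, so its values lie in $K$.
The maps $\psi_l\mu$ and $J\boxtimes\psi_l\colon J\boxtimes K\to J\boxtimes R\cong J\subseteq R$ agree on pure tensors, so they are equal.
Hence $\psi_l(\mu z)\in J$, and expansion in the product basis gives
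\begin{equation*}
  z=\sum_{k,l}\chi_k(\psi_l(\mu z))\cdot s_k\otimes t_l .
\end{equation*}
In particular $\mu$ is injective.

Suppose that $\mu z=\sum_iy_i$ in $R$.
This equation holds in the ideal $K$, and then $\psi_l(\mu z)=\sum_i\psi_l(y_i)$ holds in the ideal $J$.
Substituting into the expansion gives $z=\sum_iz_i$, where $z_i=\sum_{k,l}\chi_k(\psi_l(y_i))\cdot s_k\otimes t_l$.
Finally, $\mu z_i=\sum_l\psi_l(y_i)t_l=y_i$. \qed

\section{Supplementary materials for Section~\ref{sec:cofree}}\label{app:sandwich}

\subsection{Proof of Lemma~\ref{lem:sandwich}}
By Lemma~\ref{lem:polarsub}, $K$ has a basis $(t_k,\chi_k)$.
Put $a_k=\chi_k(t_k)$.
For $r\in K$, linearity gives $a_kr=\chi_k(t_kr)=\chi_k(r)t_k$, and therefore
\begin{equation}\label{eq:cover}
  a_kr\in t_kR,\qquad r=\sum_ka_kr .
\end{equation}
For a word $w=k_1\cdots k_p$, write $a_w=a_{k_1}\cdots a_{k_p}$.

\emph{Step 1: if $w$ has length $m^2$ and $r_1,\dots,r_m\in K$, then $a_wr_1\cdots r_m\in J$.}
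If some letter $k$ occurs $m$ times in $w$, then by~\eqref{eq:cover} the product is a multiple of $t_k^m\in J$.
Otherwise $w$ contains $m$ distinct letters, which we call $k_1,\dots,k_m$.
For $r\in K$ and $u\in S$, equation~\eqref{eq:cover} shows that the sums $\sum_jra_{k_j}$ and $\sum_{i,j}ra_{k_j}u_i$ are defined, being subsums of expansions of $r$ and of $\sum_iru_i$.
By the exchange law, the sums
\begin{equation*}
  y=\sum_jr_ja_{k_j}\qquad\text{and}\qquad\sum_{i,j}r_ja_{k_j}u_i
\end{equation*}
are defined too.
So $y\in K$, and $y^m\in J$.
Expanding $y^m$ gives $\prod_jr_ja_{k_j}\le y^m$, so this product lies in $J$.
The element $a_wr_1\cdots r_m$ is a multiple of it.

\emph{Step 2: approximating $J$ from above.}
Fix a word $w$ of length $m^2$ and a word $l=l_1\cdots l_m$.
Put
\begin{equation*}
  t=a_w\,t_{l_1}\cdots t_{l_m},\qquad b=a_wa_l .
\end{equation*}
By Step~1, $t\in J$.
We construct an ideal $H$ with a basis such that $J\subseteq H$ and $bH\subseteq J$.

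Define partial functions on $R$ by $\theta_0=\id$ and $\theta_{j+1}=\chi_{l_{j+1}}\circ\theta_j$, so that $\theta_{j+1}(x)$ is defined when $\theta_j(x)$ is defined and lies in $K$.
For every $\rho\in R$ and $j\le m$,
\begin{equation}\label{eq:theta}
  \theta_j(\rho t)=\rho\,a_w\,a_{l_1}\cdots a_{l_j}\,t_{l_{j+1}}\cdots t_{l_m}.
\end{equation}
Let $H_0=R$ and, for $j<m$,
\begin{equation*}
  H_{j+1}=\{\,r\in H_j\mid\theta_j(r\psi(t))\in K\text{ for all }\psi\in J^\bot\,\}.
\end{equation*}
By induction on $j$, the expression $\theta_j(r\psi(t))$ is defined and linear in each of $r\in H_j$ and $\psi\in J^\bot$.
So $H_{j+1}$ is cut out of $H_j$ by the $n$-tuples of functionals $r\mapsto u_i\,\theta_j(r\psi(t))$, for $u\in S$ and $\psi\in J^\bot$.
By Lemma~\ref{lem:polarsub}, applied $m$ times, $H=H_m$ has a basis.

For $r\in J$ we have $r\psi(t)=\psi(rt)=\psi(r)t$, so $J\subseteq H$ by~\eqref{eq:theta}.
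For $r\in H$, the map $z(\psi)=\theta_m(r\psi(t))$ is an element of $J^\dd$.
Its value at the inclusion $\iota\in J^\bot$ is $\theta_m(rt)=rb$.
Since $J$ is closed, $rb\in J$.

\emph{Step 3: a basis of $J$.}
For each pair $\alpha=(w,l)$, let $b_\alpha$ and $H_\alpha$ be given by Step~2, and let $(s_{\alpha,j},\phi_{\alpha,j})_j$ be a basis of $H_\alpha$.
There are countably many pairs $\alpha$.
For $r\in J$, applying~\eqref{eq:cover} $m^2+m$ times gives
\begin{equation*}
  r=\sum_\alpha b_\alpha r=\sum_{\alpha,j}\phi_{\alpha,j}(r)\cdot(b_\alpha s_{\alpha,j}).
\end{equation*}
Each $b_\alpha s_{\alpha,j}$ lies in $J$, and each $\phi_{\alpha,j}$ restricts to a functional on $J$.
The equation holds in $R$ and hence in $J$, so these elements and functionals form a basis of $J$. \qed

\section{Supplementary materials for Section~\ref{sec:none}}\label{app:transfer}

\subsection{Proof of Proposition~\ref{prop:transfer}}
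The $\II$-modules are just the $\Sigma$-monoids, and $R$ is a commutative monoid in $\Mod_\II$~\cite{TA22}.
So the forgetful functor $G\colon\Mod_R\to\Mod_\II$ has the strong monoidal left adjoint $R\otimes_\II(-)$, which preserves the existence of a basis.

We show that $G$ maps $\DB_R^\dd$ into $\DB_\II^\dd$.
If $(e_k,\psi_k)$ is a basis of $V$ over $R$, and $(s_l,\chi_l)$ is a basis of $R$ over $\II$, then $(s_le_k,\chi_l\psi_k)$ is a basis of $GV$.
If $V$ is moreover reflexive, then $GV$ is the equaliser of the two maps
\begin{equation*}
  \bigl(G(V^\bot)\multimap_\II R\bigr)\;\rightrightarrows\;\bigl((R\otimes_\II G(V^\bot))\multimap_\II R\bigr)
\end{equation*}
that express $R$-linearity.
Both modules belong to $\DB_\II^\dd$: since $R$ is reflexive over $\II$, each is the $\II$-dual of an $\II$-module with a basis.
The inclusion of $GV$ therefore extends to its double dual over $\II$.
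The extension still equalises the two maps, as this can be tested on $GV$.
So $\eta_{GV}$ has a linear left inverse, and $GV$ is reflexive.

The restriction $G\colon\DB_R^\dd\to\DB_\II^\dd$ thus has the left adjoint $F(A)=(R\otimes_\II A)^\dd$.
It is strong monoidal, since both $F(A\boxtimes_\II B)$ and $FA\boxtimes FB$ represent the $\II$-bilinear maps $A\times B\to GV$ for $V\in\DB_R^\dd$.
The category $\DB_\II^\dd$ is Lafont by Corollary~\ref{cor:lafont}.
Composing its adjunction with comonoids with $F\dashv G$ gives a monoidal adjunction between a cartesian category and $\DB_R^\dd$.
Such an adjunction induces a linear exponential comonad~\cite{Benton95,Mellies09}. \qed

\end{document}
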